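\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\title[Radiality and factoriality of Hecke-von Neumann algebras]
{Radiality and factoriality of right-angled Hecke-von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Nq}{\mathcal{N}_q}

\begin{document}

\begin{abstract}
  We give a short proof of Garncarek's theorem on the center of the
  Hecke-von Neumann algebra $\Nq(W)$ of an irreducible right-angled
  Coxeter group. A two-line identity and an argument on reduced words
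  show that the coefficients of a central element depend only on word
  length. The center is then read off from one scalar recurrence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The group von Neumann algebra of a Coxeter group $W$ is the member
$q=1$ of a family $\Nq(W)$, $q>0$, of completed Hecke algebras. This
family was introduced for the purposes of weighted $L^2$-cohomology
\cite{Dymara,DDJO}. For $q=1$ the coefficients of a central element are
constant on conjugacy classes, so square summability makes them vanish
on the infinite ones. For $q\ne1$ conjugation produces extra terms, and
the center may grow. In the right-angled case it was computed by
Garncarek \cite[Theorem 5.3]{Garncarek}, whose result we reprove.

\begin{maintheorem}[Theorem \ref{thm:main}]
  Let $(W,S)$ be an irreducible right-angled Coxeter system with at
  least three generators, let $\rho$ be the radius of convergence of
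  $W(z)=\sum_{w\in W}z^{\abs{w}}$, and let $q>0$. If
  $q\in[\rho,\rho^{-1}]$, then $\Nq(W)$ is a factor. Otherwise it is
  the direct sum of $\CC$ and a factor, and so is not a factor.
\end{maintheorem}

The original proof solves a two-dimensional system of recurrences on
each of two types of double cosets of infinite dihedral subgroups. The
solutions are then glued along a graph, whose connectivity is
established by a case analysis with an exceptional family of groups.
Raum and Skalski \cite{RS} extended the theorem to several parameters,
by generalizing the analytic part of that proof and combining it with an
induction on the rank.

Our proof uses no double cosets, has no exceptional groups, and treats
all $q$ together. Its starting point is that the coefficient function
$\xi$ of a central element satisfies
\begin{equation}
  \label{eq:intro}
  \xi(tw)-\xi(ws)=\xi(stws)-\xi(twst)
\end{equation}
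whenever the generators $s,t$ do not commute and $tw$, $ws$ are reduced.
The parameter $q$ has dropped out. Moreover, the right-hand side has the
same shape as the left, with longer words, so both vanish, just as in
the argument for groups. The equalities $\xi(tw)=\xi(ws)$ turn out to
force $\xi$ to be \emph{radial}, i.e.\ a function of word length.

The idea of proving radiality by comparing $tw$ with $ws$ comes from
Pytlik's work on free groups \cite{Pytlik}. Caspers, Skalski and
Wasilewski \cite[Lemma 2.4 and Theorem 2.5]{CSW} used it to show that
the radial subalgebra of $\Nq(\ZZ_2*\cdots*\ZZ_2)$ is maximal abelian;
their estimates are specific to free products. From \cite{Garncarek} we
take the elementary relations \eqref{eq:cyclic} and
\eqref{eq:conjugate}, the device of pushing a relation to infinity along
a dihedral subgroup, and the final recurrence. The rank one central
projection goes back to \cite{DDJO} and \cite[Lemma 19.2.5]{Davis}. All
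of this is derived below. What we add is the identity \eqref{eq:intro}
and the connectivity statement of Proposition~\ref{prop:spheres}.

Sections~\ref{sec:coxeter} and \ref{sec:graph} concern only the group.
The first collects facts about reduced words, and the second shows that
the moves $tw\leftrightarrow ws$ connect any two elements of equal
length. Section~\ref{sec:hecke} sets up the algebras, and
Section~\ref{sec:center} proves the theorem. In
Section~\ref{sec:remarks} we comment on the scope of the method.

\section{Right-angled Coxeter groups}
\label{sec:coxeter}

A \emph{right-angled Coxeter system} $(W,S)$ is given by a finite simple
graph on the set $S$, its \emph{Coxeter diagram}. The group $W$ is
generated by $S$, with the relations $s^2=1$ for all $s$, and $st=ts$
for all non-adjacent $s,t$. Thus \emph{adjacent} letters are those which
do not commute. The system is \emph{irreducible} if the diagram is
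connected. We write $\abs{w}$ for the word length of $w\in W$, and call
a product $w_1\cdots w_k$ \emph{reduced} if its length is
$\abs{w_1}+\cdots+\abs{w_k}$. For $s\in S$ we always have
$\abs{ws}=\abs{w}\pm1$ and $\abs{sw}=\abs{w}\pm1$.

We use Tits' solution of the word problem \cite[Theorem 3.4.2]{Davis},
which for right-angled systems takes the following form.
\begin{itemize}
\item A word in $S$ is reduced if and only if between any two
  occurrences of the same letter there is a letter adjacent to it.
\item Any two reduced words for the same element differ by interchanges
  of consecutive commuting letters.
\end{itemize}
In particular, the number of occurrences of a letter in an element of
$W$ is well defined. Also, a subset $S'\subseteq S$ generates the
right-angled Coxeter group of the induced diagram, and its word length
is the restriction of that of $W$.

\begin{lemma}
  \label{lem:reduced}
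  Let $w\in W$, and let $s,t\in S$ be distinct.
  \begin{enumerate}[\upshape(a)]
  \item If $tw$ and $ws$ are reduced, then so is $tws$.
  \item Let $s,t$ be adjacent. If $ws$ is reduced, then so is $wst$. If
    $sw$ is reduced, then so is $tsw$.
  \item If $s,t$ are adjacent, then at least one of $ws$, $wt$ is
    reduced.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $w$ as a reduced word and apply the criterion above. In (a), two
  occurrences of a letter lie both in $tw$ or both in $ws$. In (b), the
  displayed $s$ separates the new $t$ from all the others. In (c), we
  may assume by symmetry that every $t$ in $w$ has an $s$ somewhere to
  its right, and then $wt$ is reduced.
\end{proof}

The following standard fact accounts for the endpoints of the interval
$[\rho,\rho^{-1}]$.

\begin{lemma}
  \label{lem:growth}
  If $W$ is infinite, then the series $W(z)$ diverges at $z=\rho$.
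\end{lemma}

\begin{proof}
  The numbers $\sigma_n\geq1$ of elements of length $n$ satisfy
  $\sigma_{m+n}\leq\sigma_m\sigma_n$. By Fekete's lemma
  $\rho^{-1}=\inf_{n\geq1}\sigma_n^{1/n}$, so $\sigma_n\rho^n\geq1$ for
  all $n$.
\end{proof}

\section{The graph $\Sigma(W,S)$}
\label{sec:graph}

Let $\Sigma(W,S)$ be the graph with vertex set $W$ in which $tw$ is
joined to $ws$ whenever both products are reduced and the letters $s,t$
are equal or adjacent. To cross an edge is to delete a letter at one end
of a reduced word, and to write the same letter or an adjacent one at
the other end, keeping the word reduced. We write $v\approx w$ if $v$
and $w$ are connected by a path.

\begin{proposition}
  \label{prop:spheres}
  If $(W,S)$ is irreducible and $\abs{S}\geq2$, then $v\approx w$
  whenever $\abs{v}=\abs{w}$.
\end{proposition}

\begin{proof}
  We use induction on $\abs{S}$. For $\abs{S}=2$ there are two elements
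  of each positive length, the two alternating words, and they are
  joined by an edge.

  Let $\abs{S}\geq3$. Choose $r\in S$ such that $S'=S\setminus\{r\}$
  spans a connected diagram, for instance a leaf of a spanning tree.
  Edges of $\Sigma(W,S)$ preserve length, and the inductive hypothesis
  applies to $\langle S'\rangle$. It is therefore enough to connect any
  $w$ containing $r$ to an element with fewer occurrences of $r$.

  \textbf{Step 1. Moving $r$ to the front.} Suppose that a reduced word
  for $w$ is $xw'$ with $x\in S'$, and pick $y\in S'$ adjacent to $x$.
  By Lemma~\ref{lem:reduced}(c), one of $w'x$, $w'y$ is reduced, and
  hence is joined to $w$. In this word $r$ occurs as often as before,
  and its first occurrence is one place further to the left. Repeating
  this, we may assume that $w$ begins with $r$.

  \textbf{Step 2. Removing it.} Pick $s\in S'$ adjacent to $r$, and
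  $t\in S'$ adjacent to $s$. Splitting off letters $s,t$ on the right
  for as long as possible, we obtain a reduced product $w=rvd$, where
  $d$ is an alternating word in $s,t$ of some length $k\geq0$, and both
  $vs$ and $vt$ are reduced. Let $u_j=\cdots sts$ be the alternating
  word of length $j$ ending in $s$, with $u_0=1$. By
  Lemma~\ref{lem:reduced}(a) and (b), the product $u_jrve$ is reduced
  for every $j$ and every alternating word $e$ in $s,t$. Thus deleting
  the last letter of $e$ while replacing $u_j$ by $u_{j+1}$ amounts to
  crossing an edge. It follows that $rve\approx u_krv$ for every such
  $e$ of length $k$.

  Choose $e$ of length $k$ not ending in $s$. Then $es$ is alternating,
  so $ves$ is reduced, and it is joined to $rve$ because $r,s$ are
  adjacent. Altogether
  \begin{equation}
    w=rvd\approx u_krv\approx rve\approx ves,
  \end{equation}
  and $ves$ contains one $r$ fewer than $w$.
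\end{proof}

\section{Hecke-von Neumann algebras}
\label{sec:hecke}

Fix $q>0$ and put $p=q^{1/2}-q^{-1/2}$. The Hecke algebra $\CC_q[W]$
\cite[Section 19.1]{Davis} has a normalized basis $\{T_w:w\in W\}$, in
which $T_sT_w$ equals $T_{sw}$ if $sw$ is reduced, and $T_{sw}+pT_w$ if
it is not. The mirror rule holds for $T_wT_s$. Identify $T_w$ with
$\delta_w\in\ell^2(W)$. Left and right multiplication by $T_s$ then
extend to bounded self-adjoint operators $L_s$ and $R_s$ on $\ell^2(W)$,
given by
\begin{equation}
  \label{eq:operators}
  \begin{split}
    (L_s\xi)(w)&=
    \begin{cases}
      \xi(sw) & \text{if $sw$ is reduced,}\\
      \xi(sw)+p\xi(w) & \text{otherwise,}
    \end{cases}\\
    (R_s\xi)(w)&=
    \begin{cases}
      \xi(ws) & \text{if $ws$ is reduced,}\\
      \xi(ws)+p\xi(w) & \text{otherwise.}
    \end{cases}
  \end{split}
\end{equation}
The \emph{Hecke-von Neumann algebra} $\Nq(W)$ is the von Neumann algebra
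generated by the $L_s$. By associativity, it commutes with every $R_s$.
Each $\delta_w$ is obtained from $\delta_1$ by applying operators $R_s$,
so $T\in\Nq(W)$ is determined by its \emph{symbol} $T\delta_1$.

Let $\xi=T\delta_1$ be the symbol of a central element. Then
\begin{equation}
  \label{eq:central}
  L_s\xi=TL_s\delta_1=TR_s\delta_1=R_s\xi
\end{equation}
for all $s\in S$. Evaluating this at $w$, and then at $ws$, gives the
relations of \cite[Lemma 5.1]{Garncarek}:
\begin{alignat}{2}
  \xi(sw)&=\xi(ws) &\quad&\text{if $sw$ and $ws$ are reduced,}
  \label{eq:cyclic}\\
  \xi(sws)&=\xi(w)+p\xi(ws)=\xi(w)+p\xi(sw)
  &\quad&\text{if $sws$ is reduced.}
  \label{eq:conjugate}
\end{alignat}

\section{Computation of the center}
\label{sec:center}

We first show that central symbols do not change along the edges of our
graph.

\begin{lemma}
  \label{lem:shift}
  The symbol $\xi$ of a central element of $\Nq(W)$ is constant on each
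  connected component of $\Sigma(W,S)$.
\end{lemma}

\begin{proof}
  Consider an edge joining $tw$ to $ws$. If $s=t$, we use
  \eqref{eq:cyclic}. Otherwise $s,t$ are adjacent, and by
  Lemma~\ref{lem:reduced}(a) and (b) the products $w'=tws$,
  $sw'=s(tw)s$ and $w't=t(ws)t$ are reduced. By \eqref{eq:conjugate},
  \begin{equation}
    \label{eq:key}
    \begin{split}
      \xi(sw')&=\xi(tw)+p\xi(w'),\\
      \xi(w't)&=\xi(ws)+p\xi(w').
    \end{split}
  \end{equation}
  Hence $\xi(tw)-\xi(ws)=\xi(sw')-\xi(w't)$. Now $sw'$ and $w't$ form an
  edge of the same kind, with $s,t$ interchanged and the length
  increased by $2$. By iteration, $\xi(tw)-\xi(ws)$ is the difference of
  the values of $\xi$ at two arbitrarily long elements. Since
  $\xi\in\ell^2(W)$, it is zero.
\end{proof}

It remains to decide which radial functions occur.

\begin{theorem}
  \label{thm:main}
  Let $(W,S)$ be an irreducible right-angled Coxeter system with
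  $\abs{S}\geq3$. If $q\in[\rho,\rho^{-1}]$, then $\Nq(W)$ is a factor.
  For all other $q>0$ it is the direct sum of $\CC$ and a factor.
\end{theorem}

\begin{proof}
  Put $a=q^{1/2}$ if $q\leq1$, and $a=-q^{-1/2}$ if $q>1$. In both cases
  \begin{equation}
    p=a-a^{-1}\qquad\text{and}\qquad a^2=\min(q,q^{-1})\leq1.
  \end{equation}
  Define $\zeta(w)=a^{\abs{w}}$. We have
  $\sum_w\abs{\zeta(w)}^2=W(a^2)$, so by Lemma~\ref{lem:growth} the
  function $\zeta$ belongs to $\ell^2(W)$ exactly when $a^2<\rho$, that
  is, when $q\notin[\rho,\rho^{-1}]$.

  Let $\xi$ be the symbol of a central element. By
  Lemma~\ref{lem:shift} and Proposition~\ref{prop:spheres},
  $\xi(w)=f(\abs{w})$ for some sequence $f$, which tends to $0$. The
  Coxeter diagram is connected and has at least three vertices, so some
  $s$ is adjacent to two distinct letters $r,t$. The words $w=(rs)^kr$
  and $w=(rs)^krt$, $k\geq0$, realize all positive lengths, and for each
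  of them $sws$ is reduced. Thus \eqref{eq:conjugate} gives
  \begin{equation}
    \label{eq:recurrence}
    f(n+2)=f(n)+pf(n+1)\qquad(n\geq1).
  \end{equation}
  In terms of $g(n)=f(n+1)-af(n)$ this says that $g(n+1)=-a^{-1}g(n)$.
  So $\abs{g(n)}$ is nondecreasing for $n\geq1$ and tends to $0$, and
  therefore vanishes. Hence $f(n+1)=af(n)$ for $n\geq1$, that is,
  \begin{equation}
    \label{eq:span}
    \xi\in\CC\delta_1+\CC\zeta.
  \end{equation}
  If $q\in[\rho,\rho^{-1}]$, then $\zeta\notin\ell^2(W)$, so $\xi$ is a
  multiple of $\delta_1$, and $\Nq(W)$ is a factor.

  Suppose now that $q\notin[\rho,\rho^{-1}]$. Since $1+pa=a^2$, formula
  \eqref{eq:operators} shows that $L_s\eta=a\eta$ if and only if
  $\eta(sw)=a\eta(w)$ whenever $sw$ is reduced. The vectors satisfying
  this for all $s$ are precisely the multiples of $\zeta$. The
  orthogonal projection $P$ onto $\CC\zeta$ is thus the kernel
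  projection of $\sum_{s\in S}(L_s-a)^2$, and belongs to $\Nq(W)$. We
  have $L_sP=aP$, and by taking adjoints $PL_s=aP$, so $P$ is central.
  By \eqref{eq:span} the center has dimension at most $2$, hence it is
  spanned by $P$ and $1-P$. Consequently $(1-P)\Nq(W)$ is a factor,
  while $P\Nq(W)=\CC P$ because $P$ has rank one.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

Central symbols are radial also for $W=\ZZ_2*\ZZ_2$, since
Proposition~\ref{prop:spheres} and Lemma~\ref{lem:shift} cover this
group. The third generator is needed only to obtain
\eqref{eq:recurrence} for even $n$. Its absence is what allows the large
center in the dihedral case.

Square summability entered the derivation of \eqref{eq:span} only
through the decay of $\xi$. The same conclusion therefore holds for
every function vanishing at infinity which satisfies $L_s\xi=R_s\xi$ for
all $s$. This includes the one-parameter case of the description of
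central vectors in $\ell^r(W)$, $1<r<\infty$, given in
\cite[Theorem 3.13]{RS}.

On the other hand, the cancellation in \eqref{eq:key} requires $s$ and
$t$ to carry the same parameter. With unequal parameters central symbols
need not be radial, and our argument does not recover the multiparameter
theorem of \cite{RS}. Nor does it identify the factors. When $W$ is a
free product of finite right-angled groups, this can be done with
Dykema's results \cite{Dykema}, as explained in
\cite[Section 6]{Garncarek}.

\end{document}
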